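\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\hh}{\mathsf h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hol}{Hol}

\begin{document}

\title[The last Landau gap]{The last Landau gap of the Bochner-Schr\"odinger operator on a symplectic manifold}
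\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58J50; Secondary 35P20, 53D50, 81Q20}
\keywords{Bochner-Schr\"odinger operator, Landau levels, spectral gaps, adiabatic invariant, holomorphic sectional curvature, Riemann-Roch number}

\begin{abstract}
Let $H_p=\frac1p\Delta^{L^p\otimes E}+V$ be the Bochner-Schr\"odinger operator on a symplectic manifold of bounded geometry. In a fixed energy interval its spectrum is known to approach the Landau bands as $p\to\infty$. We determine the spectrum, up to $o(1)$, at energies that grow with $p$, and we find where the gaps end. Gaps of fixed length occur at unbounded energies $o(p)$ only if the cyclotron frequencies are constant and commensurable. They then close at an explicit multiple of $p^{1-2/m}$, where $m\geq3$ is read off from the classical dynamics. On an almost K\"ahler manifold the number of Landau gaps is asymptotic to $\sqrt{2p/\osc K}$, where $K$ is a corrected holomorphic sectional curvature, provided $K$ is not constant. Among K\"ahler manifolds, only complex space forms have gaps beyond the scale $\sqrt p$. On a compact manifold, the clusters are counted by Riemann-Roch numbers up to the threshold where they merge.
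\end{abstract}

\maketitle

\section{Introduction}
\subsection{The setting}
Throughout the paper, $(X,g)$ is a connected Riemannian manifold of dimension $2n$. It carries a Hermitian line bundle $L$ and a Hermitian vector bundle $E$, both with Hermitian connections, and a self-adjoint $V\in C^\infty(X,\operatorname{End}E)$. These data have bounded geometry: the injectivity radius is positive, and $V$ and the curvatures of $TX$, $L$, $E$ are bounded with all their covariant derivatives. For $p\in\NN$, the Bochner-Schr\"odinger operator
\[
H_p=\frac1p\Delta^{L^p\otimes E}+V,\qquad \Delta^{L^p\otimes E}=(\nabla^{L^p\otimes E})^*\nabla^{L^p\otimes E},
\]
is essentially self-adjoint on $C_c^\infty(X,L^p\otimes E)$. A \emph{gap} is a bounded component of $\RR\setminus\sigma(H_p)$.

Write the magnetic field as $\mathbf B=iR^L=g(B\cdot,\cdot)$. We assume that it is uniformly non-degenerate: the eigenvalues of $B_x$ are $\pm ia_j(x)$ with $0<b_0\le a_1(x)\le\dots\le a_n(x)$. Let $V_1(x)\le V_2(x)\le\dots$ be the eigenvalues of $V(x)$. The local Landau levels sweep out the set
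\[
\Sigma=\Big\{\sum_{j=1}^n(2k_j+1)a_j(x)+V_\mu(x):\ \mathbf k\in\ZZ_+^n,\ 1\le\mu\le\operatorname{rank}E,\ x\in X\Big\}.
\]
These levels govern Demailly's eigenvalue asymptotics \cite{De}. Kordyukov \cite[Theorem 1.1]{Ko} proved that the part of $\sigma(H_p)$ in a fixed bounded interval lies within $O(p^{-1/4})$ of $\Sigma$. Thus gaps of $\Sigma$ produce gaps of $H_p$. The almost K\"ahler case is due to Faure and Tsujii \cite{FT}. For compact $X$, Charles \cite{Ch1,Ch2} proved such an inclusion and showed that the number of eigenvalues between two gaps is a Riemann-Roch number.

In all these results the energy stays bounded as $p\to\infty$. They do not tell how many gaps $H_p$ has, or what its spectrum looks like above them. The set $\Sigma$ cannot be the answer. On the round sphere of curvature $K$ with $a_1=1$ and $V=0$, it consists of the odd positive integers, whereas the eigenvalues are $2k+1+Kk(k+1)/p$. The purpose of this paper is to answer these questions for energies up to a small multiple of $p$.

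\subsection{Description of the spectrum}
We identify $T^*X$ with $TX$ and give it the twisted symplectic form $\Omega=\sum d\xi_j\wedge dx_j+\mathbf B$. The classical Hamiltonian is $\hh(x,\xi)=|\xi|^2$.

Call the field \emph{commensurable} if all ratios $a_j(x)/a_1(x)$ are rational at every point. These ratios are continuous, hence constant, and we can write
\[
a_j(x)=\nu_ja(x),\qquad \nu_j\in\NN,\quad \gcd(\nu_1,\dots,\nu_n)=1,
\]
with a smooth function $a$. Put $|\nu|=\sum\nu_j$ and $\Sigma_0=\{\sum(2k_j+1)\nu_j:\mathbf k\in\ZZ_+^n\}$. This set is $|\nu|+2\ZZ_+$ with finitely many points removed. The following proposition is a version of Kruskal's theorem on adiabatic invariants \cite{Kr}.

\begin{prop}\label{p:I}
If the field is commensurable, there is a function $I$ on a uniform neighborhood of the zero section of $T^*X$, bounded with all derivatives, whose Hamiltonian flow is $\pi$-periodic and which satisfies
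\[
I=|\xi|^2/a(x)+O(|\xi|^3),\qquad \{\hh,I\}=O(|\xi|^\infty).
\]
\end{prop}

Fix such a function and a small neighborhood $\cU=\{I<c_1\}$ of the zero section. Our substitute for $\Sigma$ is
\begin{equation}\label{e:Sigmap}
\Sigma_p=\big\{p|\xi|^2+V_\mu(x):\ (x,\xi)\in\cU,\ pI(x,\xi)\in\Sigma_0,\ 1\le\mu\le\operatorname{rank}E\big\}.
\end{equation}
If the field is not commensurable, we put $\Sigma_p=\Sigma$.

The \emph{order} $m\in\{2,3,\dots,\infty\}$ of a commensurable field is the supremum of those $j$ for which $\hh-F(I)=O(|\xi|^j)$ with some real polynomial $F$. If $m<\infty$, then
\begin{equation}\label{e:order}
\hh=F(I)+\cK+O(|\xi|^{m+1}),\qquad \deg F<m/2,
\end{equation}
where $\cK$ is a homogeneous polynomial of degree $m$ on each fiber and is not constant on the sphere bundle $\{|\xi|^2=a(x)\}$. We write $\osc\cK>0$ for the difference between its supremum and infimum on this bundle. We have $m=2$ exactly when $a$ is not constant. When $a$ is constant, we rescale $g$ so that $a=1$.

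\begin{thm}\label{t:spectrum}
Suppose that the field is not commensurable, or that $m<\infty$, or that $\hh$ is a smooth function of $I$. For every $\eps>0$ there are $c>0$ and $p_0$ such that, for $p\ge p_0$, each of the sets $\sigma(H_p)$ and $\Sigma_p$, intersected with $(-\infty,cp]$, lies in the $\eps$-neighborhood of the other.

In the remaining case $m=\infty$, the same holds with $p^\theta$ in place of $cp$, for any fixed $\theta<1$.
\end{thm}

\begin{ex}\label{ex:spaceform}
Let $X$ be K\"ahler, with $B$ equal to the complex structure and with constant holomorphic sectional curvature $K$. The trajectories of small energy are circles in totally geodesic complex curves, of period $\pi(1+K\hh)^{-1/2}$. We may therefore define $I$ by $\hh=I+\frac14KI^2$. For $V=0$, the set $\Sigma_p$ consists of the numbers $n+2k+K(n+2k)^2/4p$. The hyperbolic plane, where the spectrum contains a half-line starting near $p/|K|$, shows that such a description breaks down at energies of order $p$.
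\end{ex}

\subsection{Gaps and multiplicities}
For $3\le m<\infty$, put
\[
k_*(p)=\frac12\Big(\frac2{\osc\cK}\Big)^{2/m}p^{1-2/m}.
\]

\begin{thm}\label{t:gaps}
Let $V=0$ and $0<\ell<2$. There are $C,c>0$ with the following properties.
\begin{enumerate}
\item If the field is not commensurable or $m=2$, then for large $p$ every interval of length $\ell$ in $[C,cp]$ meets $\sigma(H_p)$.
\item If $3\le m<\infty$, the number of gaps of length greater than $\ell$ in $(-\infty,cp]$ is asymptotic to $(1-\ell/2)^{2/m}k_*(p)$, and the position of the last one is asymptotic to twice this number.
\end{enumerate}
\end{thm}

The proof shows that, apart from finitely many $k$, the gap after the $k$th Landau level has length $2-2(k/k_*)^{m/2}+o(1)$ for $k<k_*$. Next we compute the threshold in the case used in geometric quantization.

\begin{thm}\label{t:AK}
Suppose that $J=B$ is an almost complex structure and $V=0$. For a unit vector $v\in TX$, put
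\[
K(v)=g(R^{TX}(v,Jv)Jv,v)-\tfrac13|(\nabla^{TX}_vJ)v|^2 .
\]
Then $m\geq4$. For any $C>0$, on $(-\infty,C\sqrt p]$ the spectrum of $H_p$ and the union of the intervals
\[
n+2k+\frac{k^2}{p}\,[\inf K,\sup K],\qquad k\in\ZZ_+,\quad k\le C\sqrt p,
\]
lie within $o(1)$ of each other. If $K$ is not constant, then $m=4$ and
\[
k_*(p)=\sqrt{2p/\osc K}.
\]
\end{thm}

Theorems \ref{t:spectrum}, \ref{t:gaps}, \ref{t:AK} and Example \ref{ex:spaceform} give the following dichotomy.

\begin{cor}
Let $X$ be K\"ahler, $B=J$ and $V=0$. If the holomorphic sectional curvature is constant, then for some $c>0$ and all large $p$ the operator $H_p$ has at least $cp$ gaps of length greater than $1$. Otherwise $d(\lambda_p,\sigma(H_p))\to0$ whenever $\lambda_p/\sqrt p\to\infty$ and $\lambda_p/p\to0$.
\end{cor}

\begin{ex}\label{ex:KT}
The gaps can close earlier if the frequencies are unequal. On $\RR^4$, viewed as the product of the Heisenberg group and a line, take the invariant forms $\theta^j=dx_j$ for $j\ne3$ and $\theta^3=dx_3-x_1dx_2$. Let $g=\sum(\theta^j)^2$ and $\mathbf B=\theta^1\wedge\theta^3+2\theta^2\wedge\theta^4$. We will see that $m=3$ and $k_*(p)=3(p/2)^{1/3}$.
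\end{ex}

Finally, we count eigenvalues. Let $m\ge3$. Denote by $b_k^-$ and $b_k^+$ the infimum and supremum of $p\hh$ on $\{pI=|\nu|+2k\}$, and put
\[
\lambda_k=\tfrac12(b_k^++b_{k+1}^-)\quad(k\ge0),\qquad \lambda_{-1}=-\infty.
\]
Use the almost complex structure $J=B|B|^{-1}$. Grade $T^{1,0}X$ by giving weight $\nu_j$ to the eigenbundle of $|B|$ with eigenvalue $\nu_j$. Let $S_k$ be the part of weight $k$ of the symmetric algebra of $T^{1,0}X$. If $B=J$, then $S_k=\operatorname{Sym}^kT^{1,0}X$.

\begin{thm}\label{t:RR}
Let $X$ be compact, $V=0$, $m\geq 3$ and $0<\eta<1$. For all large $p$ and all integers $0\le k\le(1-\eta)k_*(p)$, the number of eigenvalues of $H_p$ in $(\lambda_{k-1},\lambda_k)$, counted with multiplicity, equals
\[
\int_X\operatorname{ch}(L^p\otimes E\otimes S_k)\operatorname{Td}(T^{1,0}X).
\]
If $m=\infty$, this holds for $0\le k\le p^{1-\eta}$.
\end{thm}

For fixed $k$ this is Charles's formula \cite{Ch1,Ch2}. Our proof does not use that case.

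At the other end of our range, where the energy is comparable to $p$, clustering is tied to periodicity of the classical flow. This principle goes back to Helton \cite{He}, Weinstein \cite{We} and Colin de Verdi\`ere \cite{CdV}. For line bundles, see Guillemin and Uribe \cite{GU} and, on hyperbolic surfaces, Charles and Lefeuvre \cite{CL}. We use Weinstein's averaging idea and Helton's idea of moving spectrum by eigenfunctions of the flow.

Normal forms for strong magnetic fields have been studied by Ivrii \cite{Iv}, Raymond and V\~u Ng\d{o}c \cite{RV} and Morin \cite{Mo}, mainly with a view to Weyl remainders and magnetic wells. The scales $p^{1/3}$ and $p^{1/2}$ are visible in such normal forms, as the energies at which the cubic and quartic terms reach the level spacing. In classical mechanics, the rigidity of magnetic flows that are periodic at low energies was studied by Asselle and Benedetti \cite{AB} on surfaces and by Benedetti, Bimmermann and Sanjay \cite{BBS} in higher dimension. A holomorphic sectional curvature corrected by the Nijenhuis tensor appears in \cite{BBS}, and we claim no priority for the classical computation in Proposition \ref{p:coeff}. To our knowledge, the two-sided description of the spectrum in this range, the exact threshold and the eigenvalue count up to it are new.

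\begin{rem}
We obtain no rate of convergence in Theorem \ref{t:spectrum}. We also do not know whether finite orders $m>4$ occur, or whether constancy of $K$ forces $J$ to be integrable.
\end{rem}

The paper has four more sections. Section \ref{s:classical} contains the classical mechanics. In Section \ref{s:local} we rescale $H_p$ to the cyclotron radius and study the resulting semiclassical operator. Theorems \ref{t:spectrum}, \ref{t:gaps} and \ref{t:AK} are proved in Section \ref{s:proof}, and Theorem \ref{t:RR} in Section \ref{s:RR}.

\section{The adiabatic invariant}\label{s:classical}
In this section the field is commensurable. Take coordinates $Z$ centered at a point $x$ and write $\nabla^L=d-i\mathbf A$ with $\mathbf A(0)=0$. Then $Z$ and $\zeta=\xi+\mathbf A(Z)$ are canonical coordinates for $\Omega$. Our convention is $X_fu=\{f,u\}=\partial_\zeta f\cdot\partial_Zu-\partial_Zf\cdot\partial_\zeta u$. The flow of $\hh$ is given by $\dot x=2\xi$, $\nabla_s\xi=-2B\xi$. Its linearization at $(x,0)$ rotates $\xi$ by $e^{-2sB_x}$ and preserves $Z+B_x^{-1}\xi$.

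If a function $I$ has a $\pi$-periodic flow $R_s$, and $\langle f\rangle$ denotes the average of $f$ along this flow, then integration by parts gives
\begin{equation}\label{e:homological}
\Big\{I,\ \frac1\pi\int_0^\pi s\,f\circ R_s\,ds\Big\}=f-\langle f\rangle .
\end{equation}

\subsection{Proof of Proposition \ref{p:I}}
Each step below is local on $X$, and its bounds are uniform by bounded geometry. Let $\Theta(x,\xi)$ be the parallel transport of $\xi$ along the geodesic from $x$ to $\exp_x(-B_x^{-1}\xi)$. This is a diffeomorphism between uniform neighborhoods of the zero section. Conjugate the circle action $(x,\xi)\mapsto(x,e^{-2sB_x/a(x)}\xi)$ by $\Theta$. At each point of the zero section, the linearization of the resulting action is the linearized flow of $\hh/a$, and so it is symplectic.

Consequently $\Omega$ and its average under the action agree at the points of the zero section. By Moser's argument, the two forms are related by a diffeomorphism tangent to the identity there. After one more conjugation we get an action $R_s$ which preserves $\Omega$ and has the same linearization. By the Poincar\'e lemma in the fibers, it is generated by a function $I'$ vanishing on the zero section, and $I'=\hh/a+O(|\xi|^3)$. Hence $\hh=\langle a\rangle I'+O(|\xi|^3)$.

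We now average $\hh$. Let $j\geq3$. Suppose that $G=G_3+\dots+G_{j-1}$, with $G_i=O(|\xi|^i)$, has been chosen so that $\hh'=\hh\circ\exp X_G$ satisfies $f:=\hh'-\langle\hh'\rangle=O(|\xi|^j)$. By \eqref{e:homological} there is $G_j=O(|\xi|^j)$ with $\{I',G_j\}=f/\langle a\rangle$. Replacing $G$ by $G+G_j$ changes $\hh'$ by
\[
\{G_j,\langle a\rangle I'\}+O(|\xi|^{j+1})=-f+O(|\xi|^{j+1}),
\]
and the induction continues. Let $G$ be a Borel sum of the $G_j$. Then $I=I'\circ\exp(-X_G)$ has the required properties. \qed

\subsection{Overlapping of the bands}

\begin{lem}\label{l:overlap}
If $m<\infty$, there are $C,c>0$ such that $[Cp^{1-2/m},cp]\subset\Sigma_p$ for all $p$.
\end{lem}

\begin{proof}
Fix a path $\gamma(t)$, $0\le t\le1$, in $\{|\xi|^2=a(x)\}$ with $\cK(\gamma(0))\ne\cK(\gamma(1))$. Let $\lambda$ be in the stated interval and $r^2=\lambda/p$. Let $\rho_t$ be the positive multiple of $\gamma(t)$ at which $p\hh+V_1=\lambda$. For large $C$ and small $c$, it is well defined, lies in $\cU$ and depends continuously on $t$. Moreover, $I(\rho_t)$ is comparable to $r^2$.

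If $\lambda\notin\Sigma_p$, the function $pI(\rho_t)$ avoids $\Sigma_0$, so it varies by at most $2$. Thus both $I$ and $\hh$ change by $O(1/p)$ between $\rho_0$ and $\rho_1$. By \eqref{e:order},
\[
\hh(\rho_t)=F(I(\rho_t))+I(\rho_t)^{m/2}\cK(\gamma(t))+O(r^{m+1}).
\]
It follows that $r^m\le C'(p^{-1}+r^{m+1})$, with $C'$ independent of $C$ and $c$. Since $r^2\le c$ and $pr^m\ge C^{m/2}$, this is impossible for small $c$ and large $C$.
\end{proof}

\subsection{Computation of the coefficients}
Let $a=1$. Write $\cG=\hh-I=\cG_3+\cG_4+\cdots$, with $\cG_j$ homogeneous of degree $j$ in $\xi$. In the coordinates above, consider the action of a $\pi$-periodic loop $Z(s)$,
\[
\cA(Z)=\int_0^\pi\Big(\tfrac14|\dot Z|_g^2+\mathbf A(Z)\cdot\dot Z\Big)ds,
\]
and its Taylor expansion $\cA_2+\cA_3+\cA_4+\cdots$ at the constant loop $0$. For $v\in T_xX$, the loop $Z_1(s)=-B_x^{-1}e^{-2sB_x}v$ lies in the kernel of the quadratic form $\cA_2$.

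\begin{prop}\label{p:coeff}
We have $\cG_3(x,v)=-\cA_3(Z_1)/\pi$. If $B=J$ is an almost complex structure, then $\cG_3=0$ and $\cG_4(x,v)=\frac14K(v)$ for $|v|=1$.
\end{prop}

\begin{proof}
Consider the orbit of $I$ through the point $\rho_t$ with $Z=-tB_x^{-1}v$ and $\xi=tv$. Its projection is a $\pi$-periodic loop $Z=tZ_1+t^2Z_2+O(t^3)$. On this orbit $\oint\zeta\,dZ=\pi I$, since both sides vanish at $t=0$ and, by Hamilton's equations, have the same derivative in $t$. The function $\cG$ is constant on the orbit up to $O(t^\infty)$. Therefore
\[
-\pi\cG(\rho_t)+O(t^\infty)=\int_0^\pi(\zeta\cdot\dot Z-\hh)\,ds=\cA(Z)-\int_0^\pi|\xi-\tfrac12\dot Z|_g^2\,ds .
\]
If $\cG=O(|\xi|^j)$, the orbit solves Hamilton's equations for $\hh$ up to $O(t^{j-1})$, and the last integral is $O(t^{2j-2})$. Also,
\[
\cA(Z)=t^3\cA_3(Z_1)+t^4\big(\cA_4(Z_1)+Q(Z_2)\big)+O(t^5),
\]
where $Q(W)=\cA_2(W)+d\cA_3(Z_1)W$. Taking $j=3$ proves the first claim.

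Now let $B=J$, and use normal coordinates and the radial gauge. Put $N(u)=(\nabla_uJ)u$ and $\Hol(u)=\langle R^{TX}(u,Ju)Ju,u\rangle$. The operator $\nabla_uJ$ is skew-adjoint and anticommutes with $J$. Since $d\mathbf B=0$, we have the standard identity $\nabla_{Ju}J=-J\nabla_uJ$. These facts, and the second derivative of $J^2=-1$, give
\[
\langle N(u),Ju\rangle=0,\quad N(e^{\vartheta J}u)=e^{-2\vartheta J}N(u),\quad \langle(\nabla^2_{u,u}J)u,Ju\rangle=-|N(u)|^2 .
\]
The coordinate vector $W$ at $Z$, transported radially to the origin, equals $W-\frac16R^{TX}(W,Z)Z+O(|Z|^3)$. Together with $\mathbf A(Z)\cdot W=\int_0^1\tau\mathbf B_{\tau Z}(Z,W)\,d\tau$, this yields
\begin{align*}
|W|_g^2&=|W|^2-\tfrac13\langle R^{TX}(W,Z)Z,W\rangle+O(|Z|^3),\\
\mathbf A(Z)\cdot W&=\big\langle\tfrac12JZ+\tfrac13N(Z)+\tfrac18(\nabla^2_{Z,Z}J)Z,\,W\big\rangle\\
&\qquad-\tfrac1{24}\langle R^{TX}(W,Z)Z,JZ\rangle+O(|Z|^4).
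\end{align*}
We substitute $Z=Z_1$ and $W=\dot Z_1=-2JZ_1$. This gives $\cA_3(Z_1)=0$ and
\[
\cA_4(Z_1)=\pi\big((-\tfrac13+\tfrac1{12})\Hol(v)+\tfrac14|N(v)|^2\big).
\]

We may now take $j=4$. Then $Z$ solves the Euler-Lagrange equation of $\cA$ up to $O(t^3)$, which means that $Z_2$ is a critical point of $Q$. All critical points of a quadratic polynomial have the same critical value, so it suffices to find one. The first variation of $\oint\mathbf A$ is $\int\mathbf B(W,\dot Z)\,ds$. Hence
\[
d\cA_3(Z_1)W=\int_0^\pi\langle(\nabla_{Z_1}J)W,\dot Z_1\rangle\,ds=-2\int_0^\pi\langle e^{4sJ}JN(Jv),W\rangle\,ds .
\]
The form $\cA_2$ is diagonal in the modes $e^{\sigma sJ}w$, $\sigma\in2\ZZ$, and its value on such a mode is $\pi(\sigma^2/4+\sigma/2)|w|^2$. So $W=\frac16e^{4sJ}JN(Jv)$ is a critical point, and $Q(Z_2)=-\frac\pi6|N(v)|^2$. Adding the terms, we get $\cG_4=\frac14\Hol(v)-\frac1{12}|N(v)|^2$.
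\end{proof}

In Example \ref{ex:KT} we can take $\mathbf A=x_1dx_3-\frac12x_1^2dx_2+2x_2dx_4$. The integrand of $\cA_3$ is $-\frac12x_1\dot x_2\dot x_3-\frac12x_1^2\dot x_2$. On $Z_1$ with $|v|=1$ we have
\[
\dot x_3=-2x_1,\quad x_1=\alpha\cos(2s+\varphi),\quad \dot x_2=2\beta\cos(4s+\psi),\quad \alpha^2+\beta^2=1.
\]
Thus $\cG_3=-\frac14\alpha^2\beta\cos(\psi-2\varphi)$. By homogeneity of the space, $m=3$ and $\osc\cK=1/(3\sqrt3)$. This gives the stated value of $k_*$.

\section{The local model}\label{s:local}
In this section we consider sequences of integers $p$, energies $\lambda$ and points $x\in X$ such that
\begin{equation}\label{e:regime}
\hbar:=1/\lambda\to0,\qquad r:=\sqrt{\lambda/p}\to0 .
\end{equation}
No relation between $\hbar$ and the cyclotron radius $r$ is assumed. We omit the index of the sequence, and all limits are taken along it.

Let $\Op$ be the $\hbar$-Weyl quantization on $\RR^{2n}$. We use its standard calculus \cite{Zw}. For symbols bounded with all derivatives, we have $\|\Op(b)\|\le\sup|b|+o(1)$ and, in operator norm,
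\begin{equation}\label{e:calculus}
\begin{gathered}
\Op(b)\Op(b')=\Op(bb')+O(\hbar),\\
\tfrac i\hbar[\Op(b),\Op(b')]=\Op(\{b,b'\})+O(\hbar^2).
\end{gathered}
\end{equation}
The remainders are bounded bilinearly by seminorms of the symbols, and the product is $O(\hbar^\infty)$ if the supports are separated. One symbol may grow polynomially if the other has compact support.

\subsection{Rescaling}
Take normal coordinates at $x$ and trivialize $L$ and $E$ by radial parallel transport. For $\rho=(Z,\zeta)\in\RR^{4n}$, put
\[
\hh_r(\rho)=r^{-2}\hh(r\rho),\qquad I_r(\rho)=r^{-2}I(r\rho),
\]
the latter in the commensurable case. On any fixed ball these functions are smooth in $(r,\rho)$ up to $r=0$, uniformly in $x$. Since $pr^2=1/\hbar$,
\begin{equation}\label{e:dictionary}
p\hh(r\rho)=\hh_r(\rho)/\hbar,\qquad pI(r\rho)=I_r(\rho)/\hbar .
\end{equation}
Dilate the coordinates by $r$ and multiply by the square root of the volume density. This identifies sections supported near $x$ isometrically with $E_x$-valued functions of $Z$. The coordinate expression of the Bochner Laplacian shows that
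\begin{equation}\label{e:rescaled}
\big\|\big(H_p-\hbar^{-1}\Op(\hh_r)-V(x)\big)u\big\|\le C_R\,r\,(\|u\|+\|\hbar\partial_Zu\|)
\end{equation}
for smooth $u$ supported in $\{|Z|\le R\}$. The error comes from the connection of $E$, the variation of $V$, and terms of order zero and size $O(1/p)$.

After passing to a subsequence, the matrix $B_x$ converges to a limit $B_*$ with eigenvalues $\pm ia_j^*$, and $V_\mu(x)\to V_\mu^*$. Then
\[
\hh_r\to\hh_*:=|\zeta-\tfrac12B_*Z|^2\quad\text{in }C^\infty_{\rm loc}(\RR^{4n}).
\]
There are complex linear functions $z_1,\dots,z_n$ on $\RR^{4n}$ with $\hh_*=\sum|z_j|^2$ and $\{\hh_*,z_j\}=-2ia_j^*z_j$. The \emph{shell} $\{\hh_*=1\}\cong\RR^{2n}\times S^{2n-1}$ is connected. The closure of the flow of $\hh_*$ is a compact linear group, and \emph{invariant} will refer to this group. Invariant cut-off functions are obtained by averaging. Let $\cD$ be a large open ball centered at $0$, for an invariant Euclidean norm. It is chosen to contain the part of the shell with $Z=0$.

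Let $q$ be a sequence of real symbols, bounded in $C_c^\infty(\RR^{4n})$, with $q\to\hh_*$ in $C^\infty(\cD)$. Put
\[
M=\hbar^{-1}(\Op(q)-1).
\]
By \eqref{e:calculus},
\begin{equation}\label{e:commute}
\|[M,\Op(\chi)]\|\to0\quad\text{for every invariant }\chi\in C_c^\infty(\cD).
\end{equation}
The letter $\cO$ will denote an invariant open subset of $\cD$. A sequence of unit vectors $u\in L^2(\RR^{2n})$ is \emph{concentrated in} $\cO$ if $\|u-\Op(\chi)u\|\to0$ for some $\chi\in C_c^\infty(\cO)$. One can then take $\chi$ invariant with $0\le\chi\le1$, and
\begin{equation}\label{e:conc}
\limsup\|\Op(b)u\|\le\sup\nolimits_{\cO}|b|
\end{equation}
for every fixed $b$ that is bounded with all derivatives.

Let $\cE_\eps(\cO)$ be the set of $\beta\in\RR$ for which, along some subsequence, there are unit vectors $u$ concentrated in $\cO$ with $\limsup\|(M-\beta)u\|\le\eps$. Clearly $\cE_\eps(\cO)+[-\eta,\eta]\subset\cE_{\eps+\eta}(\cO)$.

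\subsection{Localization of the problem}
Take $q=q^0:=\chi_0\hh_r$, where $\chi_0$ is a fixed cut-off function equal to $1$ on $2\cD$.

\begin{lem}\label{l:loc}
\textup{(a)} If $-V_\mu^*\in\cE_\eps(\cO)$ for some $\mu$ and $\cO$, then
\[
\liminf d(\lambda,\sigma(H_p))\le\eps .
\]
\textup{(b)} Suppose that $\lambda\in\sigma(H_p)$, and let $\eps>0$. One can choose the points $x$, a subsequence and the ball $\cD$ so that the following holds along every further subsequence. Any cover of $\cD$ by invariant open subsets has a member $\cO$ such that $-V_\mu^*\in\cE_\eps(\cO)$ for some $\mu$.
\end{lem}

\begin{proof}
Below, $\psi(Z)$ is a cut-off function equal to $1$ near the projection of $\overline\cD$.

(a) Take $u$ and an invariant $\chi$ as in the definition of $\cE_\eps(\cO)$. Put $w=\psi\Op(\chi)u$. Then $\|w\|\to1$, the norms $\|\hbar\partial_Zw\|$ are bounded, and
\[
\hbar^{-1}(\Op(\hh_r)-1)w=M\Op(\chi)u+O(\hbar^\infty).
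\]
Multiply $w$ by a unit eigenvector of $V(x)$ with eigenvalue $V_\mu(x)$. By \eqref{e:commute} and \eqref{e:rescaled}, the resulting section satisfies $\limsup\|(H_p-\lambda)w\|\le\eps$.

(b) Fix a large $R$. Choose a unit vector $w\in C_c^\infty(X,L^p\otimes E)$ with $\|(H_p-\lambda)w\|\le1/R$. Then $\|\nabla w\|^2\le2p\lambda$ for large $\lambda$. By bounded geometry, there is a partition $\sum\varphi_\alpha^2=1$ supported in balls of radius $Rr$, with bounded overlap and with $|\nabla^j\varphi_\alpha|\le C(Rr)^{-j}$ for $j=1,2$. We have
\[
\sum_\alpha\|[H_p,\varphi_\alpha]w\|^2\le\frac C{p^2}\Big(\frac{p\lambda}{R^2r^2}+\frac1{R^4r^4}\Big)\le\frac{C'}{R^2},
\]
with $C'$ independent of $R$. So, if $R$ is large enough, one of the normalized sections $u=\varphi_\alpha w/\|\varphi_\alpha w\|$ satisfies $\|(H_p-\lambda)u\|\le\eps$. Let $x$ be the center of the corresponding ball.

After rescaling, $u$ is supported in $\{|Z|\le R\}$, and $\|\hbar\partial_Zu\|$ is bounded because $\|\nabla u\|^2\le 2p\lambda$. By \eqref{e:rescaled},
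\[
\limsup\big\|\big(\hbar^{-1}(\Op(\hh_r)-1)+V(x)\big)u\big\|\le\eps .
\]
It follows that every semiclassical defect measure of $u$ is a probability measure carried by the compact set $\mathcal C=\{|Z|\le R,\ \hh_*=1\}$; see \cite[Chapter 5]{Zw}. Choose $\cD\supset\mathcal C$.

Given the cover, take finitely many real invariant functions $\chi_i$, each compactly supported in a member of the cover, with $\sum\chi_i^2\le1$ and with equality on $\mathcal C$. Let $u_\mu$ be the components of $u$ in an orthonormal eigenbasis of $V(x)$, and put $u_{i\mu}=\Op(\chi_i)u_\mu$. The commutator of $\Op(\chi_i)$ with $\hbar^{-1}\Op(\psi\hh_r)$ tends to zero, and $\psi\hh_r=q^0$ near $\supp\chi_i$. Therefore
\[
\sum_{i,\mu}\|u_{i\mu}\|^2\to1,\qquad \limsup\sum_{i,\mu}\|(M+V_\mu^*)u_{i\mu}\|^2\le\eps^2 .
\]
Pass to a subsequence along which all these norms converge. For some $(i,\mu)$ we have $\lim\|u_{i\mu}\|>0$ and $\lim\|(M+V_\mu^*)u_{i\mu}\|\le\eps\lim\|u_{i\mu}\|$. Normalizing this $u_{i\mu}$ completes the proof.
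\end{proof}

\subsection{Approximate eigenvalues}
The next two lemmas hold for any sequence $q$ as above.

\begin{lem}\label{l:exist}
If $\cO$ meets the shell, then $\cE_\eps(\cO)\ne\emptyset$ for every $\eps>0$.
\end{lem}

\begin{proof}
Let $(Z_0,\zeta_0)\in\cO$ lie on the shell. There $\partial_\zeta\hh_*\ne0$. The method of characteristics gives solutions of $q(Z,d\varphi)=1$ on a fixed neighborhood of $Z_0$, which converge in $C^\infty$ and satisfy $d\varphi(Z_0)\to\zeta_0$. Let $w=be^{i\varphi/\hbar}$, where $b$ is a fixed smooth function of norm one with small support near $Z_0$. For symbols $f$ that are bounded with all derivatives, $\Op(f)w=f(Z,d\varphi)w+O(\hbar)$ in $L^2$. So $w$ is concentrated in $\cO$, and $\|Mw\|\le C$.

Take finitely many real $\phi_i\in C_c^\infty(\RR)$, each supported in an interval of length $\eps$, with $\sum\phi_i^2=1$ on $[-2C,2C]$. Then $\sum\|\phi_i(M)w\|^2\ge3/4$. Along a subsequence, one of these norms stays bounded away from zero. By \eqref{e:commute} and the Fourier inversion formula, $[\phi_i(M),\Op(\chi)]\to0$ for invariant $\chi$. Hence the normalized vectors $\phi_i(M)w$ are concentrated in $\cO$, and $\supp\phi_i\subset\cE_\eps(\cO)$.
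\end{proof}

Let $\cD'$ be the invariant dense open subset of $\cD$ where all $z_j$ are non-zero.

\begin{lem}\label{l:ladder}
If $\cO\subset\cD'$, then $\cE_\eps(\cO)$ is stable under the translations by $\pm2a_j^*$.
\end{lem}

\begin{proof}
Take $u$ and an invariant $\chi$, $0\le\chi\le1$, as in the definition of $\cE_\eps(\cO)$. Put $T=\Op(\chi z_j/|z_j|)$. By \eqref{e:calculus}, $[M,T]=-2a_j^*T+o(1)$. We also have $\|T\|\le1+o(1)$ and $\|Tu\|\to1$, and $Tu$ is concentrated in $\cO$. Since
\[
(M-\beta+2a_j^*)Tu=T(M-\beta)u+o(1),
\]
we get the translation by $-2a_j^*$. For the opposite one, use $T^*$.
\end{proof}

\subsection{Normal form}
For the rest of this section the field is commensurable, and $a(x)\to a_*$. The function $I_r$ at $r=0$ is the quadratic form $I_0=|\zeta-\frac12B_xZ|^2/a(x)$. It tends to $\hh_*/a_*$. The operator $\Op(I_0)$ is a Landau Hamiltonian, and its spectrum is $\hbar\Sigma_0$.

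\begin{lem}\label{l:nf}
There are symplectic diffeomorphisms $\Psi$ of $\RR^{4n}$, equal to the identity outside a fixed ball and converging to the identity in $C^\infty$, such that $I_r\circ\Psi=I_0$ on $\cD$. The symbols $q^0$ and $q^0\circ\Psi$ define the same sets $\cE_\eps(\cO)$.
\end{lem}

\begin{proof}
For $0\le\tau\le r$, the time $\pi$ map of the flow of $I_\tau$ is the identity on $3\cD$. Differentiating this in $\tau$, we find that the average of $\partial_\tau I_\tau$ along that flow has zero Hamiltonian vector field. The average is thus constant, and it vanishes at the origin. By \eqref{e:homological}, there are functions $G_\tau$, bounded in $C^\infty(3\cD)$, with $\partial_\tau I_\tau+\{G_\tau,I_\tau\}=0$. Multiply them by a cut-off function supported in $3\cD$ and equal to $1$ on $2\cD$. Let $\Psi_\tau$ be the flow of the time-dependent Hamiltonian $G_\tau$. Then $I_\tau\circ\Psi_\tau$ is independent of $\tau$ on $\cD$, and we take $\Psi=\Psi_r$.

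Define unitary operators by $i\hbar\partial_\tau U_\tau=\Op(G_\tau)U_\tau$ and $U_0=1$. By \eqref{e:calculus}, the derivative of $U_\tau^*\Op(b\circ\Psi\circ\Psi_\tau^{-1})U_\tau$ in $\tau$ is $O(\hbar^2)$. So $U_r^*\Op(b)U_r=\Op(b\circ\Psi)+O(\hbar^2)$. Thus $U_r$ conjugates the two operators $M$ up to $O(\hbar)$, and it commutes with each $\Op(\chi)$ up to $o(1)$.
\end{proof}

From now on, $q=q^0\circ\Psi$. We will be able to write
\begin{equation}\label{e:nf}
q=\Phi(I_0)+\delta f\quad\text{on }\cD,
\end{equation}
where $\delta\to0$ is a sequence of non-negative numbers, $\Phi(s)\to a_*s$ in $C^\infty_{\rm loc}(\RR)$, and $f$ converges in $C^\infty(\cD)$ to an invariant function $f_*$. The behavior of $M$ depends on the ratio $\delta/\hbar$.

If this ratio is large, a commutator argument in the spirit of Mourre \cite{Mou} fills all gaps.

\begin{prop}\label{p:large}
Assume \eqref{e:nf}, with a fixed point $x$ and fixed coordinates. Suppose that $\delta/\hbar\to\infty$ and that $f_*$ is not constant on some component of the shell in $\cD$. Then there is $\cO$ such that $\cE_\eps(\cO)=\RR$ for all $\eps>0$.
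\end{prop}

\begin{proof}
There is a point of the shell in $\cD'$ where $df_*$ and $dI_0$ are independent. Since $\gcd(\nu_j)=1$, the circle action generated by $I_0$ is free on $\cD'$. The field $X_{f_*}$ descends to the quotient and does not vanish at the image of this point. By the flow box theorem, there are a neighborhood $\cO$ of the orbit and a real invariant $b\in C_c^\infty(\cD)$ with $\{f_*,b\}=1$ on $\cO$.

Let $T_s=\exp(is\Op(b)/\delta)$. We have $\{q,b\}=\delta\{f,b\}$, so \eqref{e:calculus} gives
\[
\tfrac i\delta[M,\Op(b)]=\Op(\{f_*,b\})+o(1).
\]
For any fixed $\chi\in C_c^\infty$, we have $\delta^{-1}[\Op(\chi),\Op(b)]=O(\hbar/\delta)\to0$. Thus $T_s$ commutes with $\Op(\chi)$ up to $o(1)$, locally uniformly in $s$. In particular, it preserves concentration in $\cO$. Integrating in $s$, we obtain
\[
T_s^*MT_s=M+s\Op(\{f_*,b\})+o(1)
\]
for each fixed $s$. If $u$ is concentrated in $\cO$, then \eqref{e:conc} shows that
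\[
\|(M-\beta-s)T_su\|=\|(M-\beta)u\|+o(1).
\]
So $\cE_\eps(\cO)$ is stable under all translations. It is not empty, by Lemma \ref{l:exist}.
\end{proof}

Now suppose that $\delta/\hbar\to\tau_*<\infty$. Define $s_0\to1/a_*$ by $\Phi(s_0)=1$. Pass to a subsequence along which $|\nu|-s_0/\hbar$ converges modulo $2$ to a number $\vartheta$. For $\rho\in\cD$ on the shell, put
\[
\Gamma(\rho)=a_*(\vartheta+2\ZZ)+\tau_*f_*(\rho).
\]
By \eqref{e:nf}, on $\cD$ we have
\begin{equation}\label{e:factor}
\frac{q-1}\hbar=e\,\frac{I_0-s_0}\hbar+\frac\delta\hbar f,\qquad e\to a_*\ \text{in }C^\infty(\cD).
\end{equation}
Recall that $\Sigma_0$ contains all large elements of $|\nu|+2\ZZ$. Hence
\begin{equation}\label{e:Gamma}
\begin{minipage}{0.82\textwidth}
$\Gamma(\rho)$ is the set of finite limits of $(q(\rho')-1)/\hbar$ along sequences $\rho'\to\rho$ with $I_0(\rho')\in\hbar\Sigma_0$.
\end{minipage}
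\end{equation}

\begin{prop}\label{p:bounded}
Under these assumptions, let $\rho\in\cD$ lie on the shell, and suppose that $|\tau_*f_*-\tau_*f_*(\rho)|\le\eps$ on $\cO$.
\begin{enumerate}
\item Every point of $\cE_\eps(\cO)$ is within $2\eps$ of $\Gamma(\rho)$.
\item If $\cO\subset\cD'$ meets the shell, then $\Gamma(\rho)\subset\cE_{3\eps}(\cO)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\beta\in\cE_\eps(\cO)$, with corresponding $u$ and invariant $\chi$, $0\le\chi\le1$. Put $w=\Op(\chi)u$. By \eqref{e:commute}, $\limsup\|(M-\beta)w\|\le\eps$, and $\|w\|\to1$. Take $\chi'\in C_c^\infty(\cO)$ equal to $1$ near $\supp\chi$. Put $e'=a_*+\chi'(e-a_*)$ and $\mathcal N=\hbar^{-1}(\Op(I_0)-s_0)$. Since $e'-a_*\to0$ in $C_c^\infty$, formulas \eqref{e:calculus} and \eqref{e:factor} give
\[
Mw=\Op(e')\mathcal Nw+\tau_*\Op(\chi'f_*)w+o(1).
\]
As $\Op(e')\to a_*$ in norm, the vectors $\mathcal Nw$ are bounded. Using the hypothesis on $f_*$, we conclude that
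\[
\limsup\|(a_*\mathcal N+\tau_*f_*(\rho)-\beta)w\|\le2\eps .
\]
The operator $\mathcal N$ is self-adjoint with spectrum in $|\nu|-s_0/\hbar+2\ZZ$. This proves (1).

(2) By Lemma \ref{l:exist} and (1), some point of $\Gamma(\rho)$ belongs to $\cE_{3\eps}(\cO)$. The numbers $2a_j^*=2a_*\nu_j$ generate the group $2a_*\ZZ$, so Lemma \ref{l:ladder} gives all the other points.
\end{proof}

\section{Description of the spectrum}\label{s:proof}
We now combine the classical and the local results.

\subsection{Proof of Theorem \ref{t:spectrum}}
If the theorem fails, there are $\eps>0$ and a sequence of pairs $(p,\lambda)$, with $p\to\infty$ and $\lambda/p\to0$, along which one of the following holds:
\begin{align}
&\lambda\in\sigma(H_p),\qquad d(\lambda,\Sigma_p)\ge4\eps;\label{e:bad1}\\
&\lambda\in\Sigma_p,\qquad d(\lambda,\sigma(H_p))\ge4\eps.\label{e:bad2}
\end{align}
For the last assertion of the theorem we also have $\lambda\le p^\theta$. Both sets are bounded below uniformly in $p$. We pass to subsequences freely and distinguish four cases.

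\smallskip
\emph{Case 1: $\lambda$ is bounded.} At bounded energies, $\Sigma_p$ and $\Sigma$ lie within $O(p^{-1/2})$ of each other, because $\hh=aI+O(|\xi|^3)$ in the commensurable case. Theorem 1.1 of \cite{Ko} states that, for each $C>0$, the set $\sigma(H_p)\cap[0,C]$ lies within $O(p^{-1/4})$ of $\Sigma$. Applied after adding a constant to $V$, it excludes \eqref{e:bad1}.

Conversely, each $\Lambda\in\Sigma$ is in the spectrum of the Landau Hamiltonian on some $T_xX$ with field $\mathbf B_x$ and potential $V(x)$. Take a smooth compactly supported approximate eigenfunction of that operator and transplant it to $X$ at the scale $p^{-1/2}$. This shows that $d(\Lambda,\sigma(H_p))\to0$ for every fixed $\Lambda\in\Sigma$. As we may assume that $\lambda$ converges, \eqref{e:bad2} is excluded too.

From now on $\lambda\to\infty$, so \eqref{e:regime} holds.

\smallskip
\emph{Case 2: the field is not commensurable.} Fix a point $x$ where two frequencies have an irrational ratio. The spacings of the semigroup they generate tend to zero at infinity. So $d(\lambda,\Sigma)\to0$, which excludes \eqref{e:bad1}. By Lemmas \ref{l:exist} and \ref{l:ladder}, the set $\cE_\eps(\cD')$ is dense in $\RR$. Hence $\cE_{2\eps}(\cD')=\RR$, and Lemma \ref{l:loc}(a) excludes \eqref{e:bad2}.

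\smallskip
For a commensurable field we first verify \eqref{e:nf}, for an arbitrary sequence of points $x$ and with $\delta$ independent of these points. On $\cD$ we have $q=\hh_r\circ\Psi$ and $I_0=I_r\circ\Psi$. There are three possibilities.

(A) Suppose that $m<\infty$ and that $\cK$ is not constant on some fiber of the sphere bundle. Then $m\ge3$. Put
\[
\delta=r^{m-2},\qquad \Phi(s)=r^{-2}F(r^2s).
\]
By \eqref{e:order} and Taylor's formula, $f$ is bounded in $C^\infty(\cD)$. For fixed $x$ its limit is $\cK(x,\zeta-\frac12B_xZ)$.

(B) Suppose that $m<\infty$ and that $\cK$ is constant on each fiber of the sphere bundle. Then $m$ is even and $\cK=\kappa(x)(|\xi|^2/a(x))^{m/2}$, with a non-constant function $\kappa$. Put
\[
\delta=r^{m-1},\qquad \Phi(s)=r^{-2}F(r^2s)+r^{m-2}\kappa(x)s^{m/2}.
\]
(For $m=2$ we have $F=0$ and $\kappa=a$.) With $\kappa$ frozen at the center $x$,
\[
\hh-F(I)-\kappa(x)I^{m/2}=(\kappa-\kappa(x))I^{m/2}+O(|\xi|^{m+1}).
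\]
This function vanishes to order $m+1$ at the origin of the chart, so $f$ is again bounded. For fixed $x$ its limit is the sum of $d\kappa_x(Z)I_0^{m/2}$ and a polynomial in $\zeta-\frac12B_xZ$.

(C) Suppose that $m=\infty$. If $\hh=F(I)$ with a smooth $F$, take $\delta=0$ and $f=0$. Otherwise choose a polynomial $F$ with $\hh-F(I)=O(|\xi|^j)$, and take $\delta=r^{j-2}$. Here $j$ is so large that $\delta/\hbar=pr^j\to0$, which is possible since $\lambda\le p^\theta$. In both cases $\Phi$ is as in (A).

Along a subsequence, $f$ converges to some $f_*$. The limit is invariant, because
\[
\delta\{I_0,f\}=\{I_r,\hh_r\}\circ\Psi=O(r^\infty).
\]

\smallskip
\emph{Case 3: $\delta/\hbar\to\infty$.} Then we are in (A) or (B), and $p^{1-m/2}\lambda^{m/2}=r^{m-2}/\hbar\to\infty$. By Lemma \ref{l:overlap}, eventually $\lambda\in\Sigma_p$, and \eqref{e:bad1} is excluded. In (A), fix a point $x$ over which $\cK$ is not constant. In (B), fix a point with $d\kappa_x\ne0$. In either case $f_*$ is a polynomial which is not constant on the shell, hence not constant on any open part of it. Proposition \ref{p:large} and Lemma \ref{l:loc}(a) exclude \eqref{e:bad2}.

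\smallskip
\emph{Case 4: $\delta/\hbar\to\tau_*<\infty$.} A point $\rho'\in\cD$ corresponds to the point $r\Psi(\rho')$ of $\cU$, whose projection to $X$ is within $O(r)$ of $x$. By \eqref{e:dictionary}, at that point
\begin{equation}\label{e:dict2}
pI=I_0(\rho')/\hbar,\qquad p\hh-\lambda=(q(\rho')-1)/\hbar .
\end{equation}

Assume \eqref{e:bad1}. Choose $x$ and $\cD$ by Lemma \ref{l:loc}(b). Cover $\cD$ by invariant open sets on which $\tau_*f_*$ varies by at most $\eps$. For one of them, and some $\mu$, we have $-V_\mu^*\in\cE_\eps(\cO)$. This set $\cO$ contains a point $\rho$ of the shell, since the corresponding vectors are concentrated in $\cO$ and satisfy $(\Op(q)-1)u\to0$. By Proposition \ref{p:bounded}(1), there is $\beta\in\Gamma(\rho)$ with $|\beta+V_\mu^*|\le2\eps$. By \eqref{e:Gamma} and \eqref{e:dict2}, $d(\lambda+\beta+V_\mu^*,\Sigma_p)\to0$. This contradicts \eqref{e:bad1}.

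Assume \eqref{e:bad2}. Write $\lambda=p|\xi|^2+V_\mu(x)$ with $pI(x,\xi)\in\Sigma_0$ and a fixed $\mu$. Center the coordinates at these points $x$. The points $\rho'=\Psi^{-1}(0,\xi/r)$ converge along a subsequence to a point $\rho\in\cD$ of the shell. By \eqref{e:Gamma} and \eqref{e:dict2}, $-V_\mu^*\in\Gamma(\rho)$. Apply Proposition \ref{p:bounded}(2) to the set
\[
\cO=\cD'\cap\{|\tau_*f_*-\tau_*f_*(\rho)|<\eps\},
\]
which meets the shell. We get $-V_\mu^*\in\cE_{3\eps}(\cO)$. By Lemma \ref{l:loc}(a), this contradicts \eqref{e:bad2}. \qed

\subsection{Proof of Theorems \ref{t:gaps} and \ref{t:AK}}
Apply Theorem \ref{t:spectrum} with $\eps=\ell/8$. If the field is not commensurable, then $d(\lambda,\Sigma)\to0$ as $\lambda\to\infty$. If $m<\infty$, we have Lemma \ref{l:overlap}. This proves Theorem \ref{t:gaps}(1). It also shows that for $3\le m<\infty$ every interval of length $\ell$ in $[Cp^{1-2/m},cp]$ meets the spectrum.

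Let $3\le m<\infty$ and $\Lambda_k=|\nu|+2k$. The level sets of $I$ in $\cU$ are sphere bundles over $X$, hence connected. So $\Sigma_p$ is a union of intervals with endpoints $b_k^\pm$, one for each $\Lambda_k\in\Sigma_0$ below $c_1p$. Let $\kappa_-$ and $\kappa_+$ be the infimum and supremum of $\cK$ on the unit sphere bundle. By \eqref{e:order},
\begin{equation}\label{e:bands}
b_k^\pm=pF(\Lambda_k/p)+p^{1-m/2}\Lambda_k^{m/2}\big(\kappa_\pm+O(\sqrt{\Lambda_k/p})\big),
\end{equation}
where $F(s)=s+O(s^2)$. Uniformly for $k=O(k_*)$, it follows that
\begin{equation}\label{e:spacing}
b^\pm_{k+1}-b^\pm_k=2+o(1),\qquad b^-_{k+1}-b^+_k=2-2(k/k_*)^{m/2}+o(1).
\end{equation}
Since $\hh$ and $I$ are comparable, only these $k$ contribute to energies $O(k_*)$. At such energies Theorem \ref{t:spectrum} applies with every $\eps$, so $\sigma(H_p)$ and $\Sigma_p$ lie within $o(1)$ of each other. Theorem \ref{t:gaps}(2) follows from \eqref{e:spacing}.

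If $B=J$, then $\Sigma_0=n+2\ZZ_+$. Proposition \ref{p:coeff} gives
\[
\hh=I+\tfrac14|\xi|^4K(\xi/|\xi|)+O(|\xi|^5).
\]
Hence $m\geq 4$, and for $k=O(\sqrt p)$ the numbers $b_k^-$ and $b_k^+$ equal $n+2k+k^2\inf K/p$ and $n+2k+k^2\sup K/p$, up to $o(1)$. If $K$ is not constant, then $m=4$ and $\osc\cK=\frac14\osc K$. Together with Theorem \ref{t:spectrum}, this proves Theorem \ref{t:AK}. \qed

\section{Multiplicities of the Landau levels}\label{s:RR}
Here we prove Theorem \ref{t:RR}. The spin$^c$ Dirac operator gives a recursion in $k$, as in the classical treatment of surfaces of constant curvature. The recursion involves new auxiliary bundles at each step. We use $K$-theory to close it within a finite set of bundles, so that one $p_0$ serves for all $k$.

Throughout, $k$ is in the range stated in the theorem, and all estimates are uniform in $k$. The distance from $\lambda_k$ to $\Sigma_p$ is bounded below by a positive constant, and $\lambda_k-\lambda_{k-1}=2+o(1)$ for $k\ge1$. For $m<\infty$ this follows from \eqref{e:spacing}. For $m=\infty$ it follows from $b_k^\pm=pF(\Lambda_k/p)+o(1)$, with $F$ as in (C) above.

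For a Hermitian bundle $W$ with connection, let $N_k(W)$ be the number of eigenvalues of $\frac1p\Delta^{L^p\otimes W}$ below $\lambda_k$. Put $N_k(W)=0$ for $k<0$. The set $\Sigma_p$ does not depend on the auxiliary bundle. By Theorem \ref{t:spectrum}, for each fixed $W$ and large $p$, the eigenvalues stay at a fixed positive distance from all the $\lambda_k$.

\subsection{Independence of the connection}
Two Hermitian connections on $W$ differ by a bounded one-form. The square roots of the corresponding quadratic forms of $\frac1p\Delta^{L^p\otimes W}$ therefore differ by $O(p^{-1/2})$ on unit vectors. By the min-max principle, corresponding eigenvalues of size $o(p)$ differ by $o(1)$. So, for large $p$, both connections give the same numbers $N_k(W)$. Clearly $N_k$ is additive under direct sums.

\subsection{The recursion}
Decompose the exterior algebra of $(T^{0,1}X)^*\cong T^{1,0}X$ into the subbundles $\Lambda^d_j$ of degree $d$ and weight $j$, and fix Hermitian connections on them. The only summand of weight zero is the trivial line bundle $\Lambda_0^0$. Put
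\[
\mathrm{RR}(W)=\int_X\operatorname{ch}(L^p\otimes W)\operatorname{Td}(T^{1,0}X).
\]

\begin{lem}\label{l:rec}
For each fixed $W$ and all large $p$,
\begin{equation}\label{e:rec}
\sum_{d,j}(-1)^dN_{k-j}(\Lambda^d_j\otimes W)=\mathrm{RR}(W),\qquad k\geq0 .
\end{equation}
\end{lem}

\begin{proof}
Let $D$ be the spin$^c$ Dirac operator on $\bigoplus\Lambda_j^d\otimes L^p\otimes W$. By the Atiyah-Singer theorem, its index is $\mathrm{RR}(W)$. The Lichnerowicz formula \cite[Theorem 2.2]{MM} reads
\[
\tfrac1pD^2=\tfrac1p(\nabla')^*\nabla'+\mathbf c+O(1/p).
\]
Here $\nabla'$ is induced by the Clifford connection, which preserves the parity of $d$. The endomorphism $\mathbf c$ equals $2j-|\nu|$ in weight $j$, and the remainder is a bundle endomorphism. The connection $\nabla'$ differs from the direct sum connection by a one-form independent of $p$. By the min-max argument above, on forms of either parity the eigenvalues of $\frac1pD^2$ of size $o(p)$ differ by $o(1)$ from those of
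\[
\bigoplus_{d,j}\Big(\tfrac1p\Delta^{L^p\otimes\Lambda_j^d\otimes W}+2j-|\nu|\Big).
\]
We have $\lambda_k-2j=\lambda_{k-j}+o(1)$ if $j\le k$. If $j>k$, then $\lambda_k-2j\le|\nu|-1+o(1)$, which is below the spectrum. Hence the left side of \eqref{e:rec} is the number of eigenvalues of $\frac1pD^2$ below $\lambda_k-|\nu|>0$ on even forms, minus the same number on odd forms. The non-zero eigenvalues cancel, and the difference is the index.
\end{proof}

\subsection{Proof of Theorem \ref{t:RR}}
Put $N'_k(W)=\sum_{0\le i\le k}\mathrm{RR}(W\otimes S_i)$. The Koszul complex of $T^{1,0}X$ preserves the weight and is exact in positive weight. Thus $\sum_{d,j}(-1)^d[\Lambda_j^d\otimes S_{i-j}]$ equals $1$ in $K^0(X)$ for $i=0$ and vanishes for $i>0$. It follows that $N_k'$ also satisfies \eqref{e:rec}. Moreover, $N_k'(W)$ depends additively on the class $[W]\in K^0(X)$.

The group $K^0(X)$ is finitely generated. Choose bundles $W_1,\dots,W_s$ which generate it and which include $E$ and the trivial line bundle. For all $d,j,t$, write
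\[
[\Lambda_j^d\otimes W_t]=\sum_uc^{dj}_{tu}[W_u],\qquad c^{dj}_{tu}\in\ZZ .
\]
Move the negative terms to the other side and add a trivial bundle of large rank. Each of these finitely many relations then becomes a unitary isomorphism of direct sums. By additivity and independence of the connection, for all large $p$ we have
\[
N_k(\Lambda_j^d\otimes W_t)=\sum_uc^{dj}_{tu}N_k(W_u).
\]
Apply Lemma \ref{l:rec} to $W_1,\dots,W_s$. For $p\ge p_0$, with $p_0$ independent of $k$, the differences $e_k(t)=N_k(W_t)-N_k'(W_t)$ satisfy
\[
e_k(t)=-\sum_{j\ge1}\sum_{d,u}(-1)^dc^{dj}_{tu}\,e_{k-j}(u).
\]
They vanish for $k<0$, and so by induction for all $k$ in our range. Hence $N_k(E)-N_{k-1}(E)=\mathrm{RR}(E\otimes S_k)$. \qed

\begin{thebibliography}{99}

\bibitem{AB} L. Asselle, G. Benedetti, \emph{Normal forms for strong magnetic systems on surfaces: trapping regions and rigidity of Zoll systems}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 1871--1897.

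\bibitem{BBS} G. Benedetti, J. Bimmermann, S. Sanjay, \emph{On the rigidity of Hamiltonians which are Zoll near a minimum, with an application to magnetic systems and almost-K\"ahler manifolds}, preprint.

\bibitem{Ch1} L. Charles, \emph{Landau levels on a compact manifold}, Ann. H. Lebesgue \textbf{7} (2024), 69--121; arXiv:2012.14190.

\bibitem{Ch2} L. Charles, \emph{On the spectrum of nondegenerate magnetic Laplacians}, Anal. PDE \textbf{17} (2024), 1907--1952.

\bibitem{CL} L. Charles, T. Lefeuvre, \emph{Semiclassical defect measures of magnetic Laplacians on hyperbolic surfaces}, preprint, 2025.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Sur le spectre des op\'erateurs elliptiques \`a bicaract\'eristiques toutes p\'eriodiques}, Comment. Math. Helv. \textbf{54} (1979), 508--522.

\bibitem{De} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier \textbf{35} (1985), no.~4, 189--229.

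\bibitem{FT} F. Faure, M. Tsujii, \emph{Prequantum transfer operator for symplectic Anosov diffeomorphism}, Ast\'erisque \textbf{375} (2015).

\bibitem{GU} V. Guillemin, A. Uribe, \emph{Circular symmetry and the trace formula}, Invent. Math. \textbf{96} (1989), 385--423.

\bibitem{He} J. W. Helton, \emph{An operator algebra approach to partial differential equations. Propagation of singularities and spectral theory}, Indiana Univ. Math. J. \textbf{26} (1977), 997--1018.

\bibitem{Iv} V. Ivrii, \emph{Microlocal analysis, sharp spectral asymptotics and applications}, vols.~III and IV, Springer, 2019.

\bibitem{Ko} Yu. A. Kordyukov, \emph{Semiclassical spectral analysis of the Bochner-Schr\"odinger operator on symplectic manifolds of bounded geometry}, Anal. Math. Phys. \textbf{12} (2022); theorem numbering as in the preprint of December 2020.

\bibitem{Kr} M. Kruskal, \emph{Asymptotic theory of Hamiltonian and other systems with all solutions nearly periodic}, J. Math. Phys. \textbf{3} (1962), 806--828.

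\bibitem{MM} X. Ma, G. Marinescu, \emph{The spin$^c$ Dirac operator on high tensor powers of a line bundle}, Math. Z. \textbf{240} (2002), 651--664.

\bibitem{Mo} L. Morin, \emph{A semiclassical Birkhoff normal form for symplectic magnetic wells}, J. Spectr. Theory \textbf{12} (2022), 459--496.

\bibitem{Mou} E. Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. \textbf{78} (1981), 391--408.

\bibitem{RV} N. Raymond, S. V\~u Ng\d{o}c, \emph{Geometry and spectrum in 2D magnetic wells}, Ann. Inst. Fourier \textbf{65} (2015), 137--169.

\bibitem{We} A. Weinstein, \emph{Asymptotics of eigenvalue clusters for the Laplacian plus a potential}, Duke Math. J. \textbf{44} (1977), 883--892.

\bibitem{Zw} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
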